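# Non-concordant knots with the same Seifert form: a proof by finite covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taehee Kim proved that every Seifert form with nontrivial Alexander polynomial is realized by infinitely many pairwise non-concordant knots. His proof uses von Neumann $\rho$-invariants, the Cochran–Orr–Teichner vanishing theorem and the Cheeger–Gromov bound. We prove the full theorem using ordinary signatures of finite covers and the pigeonhole principle.

## 1. Introduction

Manifolds are topological and oriented, and slice discs are locally flat. Knots $K$ and $K'$ are *concordant* if $K\#-K'$ is slice, where $-K'$ is the reversed mirror image of $K'$. The *degree* of a Laurent polynomial is the difference between its highest and lowest exponents. Since $\Delta_K(1)=\pm1$, a nontrivial Alexander polynomial has positive degree.

**Theorem 1** (Kim [K1]). *If a knot $K$ has Seifert form $V$ and $\Delta_K\neq1$, then there are infinitely many pairwise non-concordant knots with Seifert form $V$.*

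### Previous results

The hypothesis is necessary, because knots with $\Delta_K=1$ are slice by Freedman's theorem [FQ, 11.7B]. Livingston [Li] proved Theorem 1 with Casson–Gordon invariants when some prime power branched cyclic cover of $K$ is not a homology sphere. This leaves out exactly the Alexander polynomials that are products of cyclotomic polynomials $\Phi_n$, each $n$ being divisible by three distinct primes.

Kim proved the general case. His theorem has since been extended to higher-order Alexander invariants [CK], to links [CFP], and, for algebraically slice forms, to linearly independent families [K2].

All proofs of the general case known to me use von Neumann $\rho$-invariants. The solvable filtration in [K1] can be avoided by working directly with a slice disc. Even that shorter argument rests on four results:

1. the vanishing theorem for $L^2$-signatures of slice disc exteriors [COT, CO];
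2. the Cheeger–Gromov bound on all $\rho$-invariants of a fixed 3-manifold [ChG, Ch];
3. the satellite formula for $\rho$-invariants [CHL, Lemma 2.3];
4. the fact that a slice disc determines a self-annihilating submodule for the Blanchfield form.

### What is new

The proof below uses none of these results, and no Casson–Gordon invariants. A Betti number estimate replaces (1), the pigeonhole principle replaces (2), the trace of one matrix replaces (3), and a short application of Poincaré duality replaces (4).

The idea is as follows. The mod $p$ Alexander module is finite, so among many slice discs two must kill the same submodule. We join their exteriors to form a closed 4-manifold, and use the fact that its signature is multiplicative under finite covers. The cyclic covers involved need not have prime power degree, so Livingston's exceptional polynomials need no special treatment.

The argument proves the following quantitative form of Theorem 1.

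**Theorem 2.** *Let $K$ bound a Seifert surface $F$ with Seifert form $V$, presented as a disc with bands. Suppose $\Delta_K$ has degree $d>0$, and let $p$ be a prime not dividing its leading coefficient. For $a\ge0$, let $K_a$ be obtained by tying $a$ copies of a fixed trefoil into every band. Then every $K_a$ has Seifert form $V$, and each concordance class contains $K_a$ for at most $p^{4d^2}$ values of $a$.*

Theorem 1 follows by choosing one $K_a$ from each concordance class that occurs.

Several ideas are borrowed. Knotting the bands is the construction of [Li, K1]. Bounding signatures in a tower of cyclic covers by means of the infinite cyclic cover goes back to Casson and Gordon [CG1, CG2]. Mod $p$ coefficients are used with $L^2$-signatures in [CO, CFP, K2], and signatures are sorted by submodules of the Alexander module in [CHL]. Our final limit resembles the approximation of $L^2$-signatures in [LS], although no approximation theorem is needed.

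## 2. Reduction to a statement about slice knots

Let $L$ be a knot with a Seifert surface presented as a disc with $h$ bands. Let $\eta_i$ be a small unknotted circle around the $i$th band, disjoint from the surface. To *tie a knot $J$ into the $i$th band* is to replace a tubular neighbourhood of a parallel copy of $\eta_i$ by the exterior of $J$. The meridian and longitude of $J$ are glued to the longitude and meridian of $\eta_i$, respectively. This does not change the Seifert form, as we recall in Section 5.

Call one trefoil *positive* and its mirror image *negative*. For $m\in\mathbb Z^h$, let $L(m)$ be obtained by tying $|m_i|$ trefoils, of the sign of $m_i$, into the $i$th band for each $i$.

**Proposition 3.** *Suppose $\Delta_L$ has degree $e>0$, and let $p$ be a prime not dividing its leading coefficient. Then the set of $m\in\mathbb Z^h$ for which $L(m)$ is slice is covered by at most $p^{e^2}$ hyperplanes of the form*
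$$\sum_{i\in I}m_i=c,\qquad \emptyset\ne I\subset\{1,\dots,h\}.$$

*Proof of Theorem 2 from Proposition 3.* Take $L=K\#-K$, with the boundary connected sum of $F$ and its mirror image as Seifert surface. Then $\Delta_L=\Delta_K^2$, so $e=2d$, and
$$K_a\#-K_b=L(a,\dots,a,-b,\dots,-b).$$
On these vectors, each hyperplane equation becomes $ra-sb=c$ with $r+s=|I|>0$. This defines a line in the $(a,b)$-plane.

Let $S$ be a finite set of indices such that the knots $K_a$, $a\in S$, are all concordant. Then $S\times S$ is covered by at most $p^{4d^2}$ lines. Each line contains at most $|S|$ points of $S\times S$, so $|S|\le p^{4d^2}$. ∎

It remains to prove Proposition 3. Fix $L$ and $p$ as in its statement.

## 3. Standard tools

We use the usual foundations: locally flat discs have tubular neighbourhoods [FQ, §9.3], and compact manifolds have the homotopy type of finite complexes and satisfy Poincaré–Lefschetz duality with local coefficients (see [FNOP]).

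**Signatures.** For a $D$-fold cover $\widehat U\to U$ of a compact 4-manifold, with $\widehat U$ possibly disconnected, put
$$\delta(\widehat U)=\frac{\sigma(\widehat U)}{D}-\sigma(U),$$
where $\sigma$ is the ordinary signature. We need two classical facts.

* **(S1)** The signature, and hence $\delta$, changes sign with the orientation and is additive under gluing along boundary components (Novikov additivity [AS, Proposition 7.1]).
* **(S2)** If $U$ is closed, then $\delta(\widehat U)=0$. For smooth manifolds this follows from Hirzebruch's signature theorem. For topological manifolds it is [S, Theorem 8].

**Cyclic covers.** Let $\Lambda=\mathbb F_p[t^{\pm1}]$, a principal ideal domain. For a compact connected manifold $U$ with $H_1(U;\mathbb Z)=\mathbb Z$, let $U_n$ and $U_\infty$ be its $n$-fold and infinite cyclic covers. Put
$$A_j(U)=H_j(U_\infty;\mathbb F_p)=H_j(U;\Lambda),\qquad A(U)=A_1(U).$$
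These are finitely generated $\Lambda$-modules. Multiplication by $t^n-1$ on the chains of $U_\infty$ gives Milnor's exact sequence [Mi]
$$A_j(U)\xrightarrow{t^n-1}A_j(U)\to H_j(U_n;\mathbb F_p)\to A_{j-1}(U)\xrightarrow{t^n-1}A_{j-1}(U).\tag{1}$$

Suppose two such manifolds $U'$ and $U''$ are glued along a boundary component $Y$ whose inclusions induce isomorphisms on $H_1(-;\mathbb Z)$. Their union $U$ again has $H_1=\mathbb Z$. Since $Y_\infty$ is connected, Mayer–Vietoris gives an exact sequence
$$A(Y)\to A(U')\oplus A(U'')\to A(U)\to0.\tag{2}$$

**The Alexander module.** Let $M$ be the zero surgery on $L$. The module $A(M)$ is the Alexander module of $L$ reduced mod $p$. It is generated by the classes $[\eta_i]$ of chosen lifts of the curves $\eta_i$, and is presented by $tV_L-V_L^{T}$, where $V_L$ is a Seifert matrix [R, §8C]. By the choice of $p$ and the symmetry of $\Delta_L$, the determinant of this matrix still has degree $e$ mod $p$. Hence
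$$\dim_{\mathbb F_p}A(M)=e>0.$$

## 4. Slice disc exteriors

Let $W$ be the exterior of a slice disc in $B^4$. Its boundary is the zero surgery on the knot. By Alexander duality, $W$ has the integral homology of a circle, with $H_1$ generated by a meridian. In particular $\sigma(W)=0$.

**Lemma 4.**

*(a) The number $\ell(W)=\dim_{\mathbb F_p}A_1(W)+\dim_{\mathbb F_p}A_2(W)$ is finite.*

*(b) If $A(\partial W)\neq0$, then the map $A(\partial W)\to A(W)$ is nonzero.*

*(c) Let $G$ be a finite $p$-group and $\widehat W\to W_n$ a principal $G$-cover, possibly disconnected. Viewed as a cover of $W$, it satisfies $|\delta(\widehat W)|\le \ell(W)/n$.*

*Proof.* (a) Take $n=1$ in (1). We have $H_2(W;\mathbb F_p)=0$. The map $H_1(W;\mathbb F_p)\to A_0(W)$ is a surjection $\mathbb F_p\to\mathbb F_p$, hence injective. So $t-1$ acts surjectively on $A_2(W)$ and on $A_1(W)$. These finitely generated modules therefore have no free summand, so they are torsion and finite.

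(b) Suppose the map is zero. Since $A_2(W)$ is torsion, the universal coefficient map
$$\operatorname{Ext}_\Lambda(A(W),\Lambda)\to H^2(W;\Lambda)$$
is onto. By its naturality, the restriction $H^2(W;\Lambda)\to H^2(\partial W;\Lambda)$ is zero. Duality identifies this restriction with the boundary map $H_2(W,\partial W;\Lambda)\to A(\partial W)$. By exactness, $A(\partial W)\to A(W)$ is injective as well as zero, so $A(\partial W)=0$.

(c) Since $G$ is a $p$-group, the $G$-module $\mathbb F_p[G]$ has a composition series with $|G|$ factors, each the trivial module $\mathbb F_p$. The long exact coefficient sequences, followed by (1), give
$$|\sigma(\widehat W)|\le\dim H_2(\widehat W;\mathbb F_p)=\dim H_2(W_n;\mathbb F_p[G])\le|G|\dim H_2(W_n;\mathbb F_p)\le|G|\,\ell(W).$$
Now divide by the degree $n|G|$. ∎

## 5. Tying a trefoil by attaching a 2-handle

We recall the surgery description of the trefoil [R, §§6D, 7C]. Let $T$ be the exterior of the unknot, a solid torus. One crossing change unknots the trefoil. So the trefoil exterior, with its meridian and longitude, is obtained from $T$ by surgery with framing $\varepsilon=\pm1$ on a curve $\gamma$ that is null-homotopic in $T$.

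The lifts $\gamma_j$ of $\gamma$ to the universal cover of $T$ satisfy
$$\sum_{j\in\mathbb Z}\operatorname{lk}(\gamma_0,\gamma_j)\,x^j=\varepsilon\,(x-1+x^{-1}),\tag{3}$$
where $\operatorname{lk}(\gamma_0,\gamma_0)$ is the lifted framing. Indeed, the left side presents the Alexander module of the trefoil, is symmetric, and equals $\varepsilon$ at $x=1$. Reflection changes the sign of $\varepsilon$. Proposition 3 is unaffected by replacing $m$ with $-m$, so we may take the positive trefoil to have $\varepsilon=1$.

Thus $L(m)$ is obtained from $L$ by surgery on one copy of $\gamma$ in each of a family of disjoint solid tori. Of these tori, $|m_i|$ are parallel to $\eta_i$, and for them $\varepsilon$ is the sign of $m_i$. Each surgery curve is null-homotopic in the complement of the Seifert surface. The surgeries therefore change neither the Seifert form nor the zero framing.

Attach 2-handles to $M\times[0,1]$ along these framed curves in $M\times\{1\}$. The result is a cobordism $C_m$ from $M$ to the zero surgery $M_m$ on $L(m)$.

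**Lemma 5.**

*(a) The inclusions of $M$ and $M_m$ into $C_m$ induce isomorphisms on $H_1(-;\mathbb Z)$ and on $A(-)$.*

*(b) There is a constant $\kappa>0$, depending only on $p$, with the following property. Let $I\subset\{1,\dots,h\}$, and let $\widehat C\to C_m$ be a finite cover. Suppose every circle above $\eta_i$ covers it with degree $p$ if $i\in I$, and with degree $1$ if $i\notin I$. Then*
$$\delta(\widehat C)=-\kappa\sum_{i\in I}m_i .$$

*Proof.* (a) The handles are attached along null-homotopic curves, so $\pi_1(M)\to\pi_1(C_m)$ is an isomorphism. Turning the handles upside down shows that $\pi_1(M_m)\to\pi_1(C_m)$ is onto. It therefore induces an isomorphism on $H_1=\mathbb Z$ and a surjection $A(M_m)\to A(C_m)\cong A(M)$. These modules have the same finite order, because the Seifert forms agree. So the surjection is an isomorphism.

(b) The manifold $\widehat C$ is $\widehat M\times[0,1]$ with 2-handles attached along the lifted curves. Each lifted curve is null-homotopic in the lifted solid torus that contains it. Cap off the core of its handle inside that solid torus. The resulting classes form a basis of $H_2(\widehat C)/H_2(\widehat M)$, and $H_2(\widehat M)$ pairs trivially with everything. In this basis the intersection matrix is block diagonal. It has one block for each lifted solid torus, namely the linking matrix of the curves in that torus.

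By (3), a solid torus that covers with degree $1$ contributes the block $(\varepsilon)$. One that covers with degree $p$ contributes $\varepsilon B$, where
$$B=R-\mathrm{Id}+R^{-1}$$
and $R$ is the permutation matrix of a $p$-cycle. The $p\times p$ matrix $B$ has trace $-p$. It therefore has a negative eigenvalue, and its signature $\beta$ is less than $p$.

If the cover has degree $D$, adding the blocks gives
$$\sigma(\widehat C)=D\sum_{i\notin I}m_i+\frac Dp\,\beta\sum_{i\in I}m_i .$$
The same computation for the trivial cover gives $\sigma(C_m)=\sum_i m_i$. The claim follows with $\kappa=1-\beta/p>0$. ∎

## 6. Proof of Proposition 3

**Step 1: sort the slice knots by a submodule.** For each $m$ such that $L(m)$ is slice, choose a slice disc exterior $W_m$. Put
$$Z_m=C_m\cup_{M_m}W_m,\qquad P_m=\ker\big(A(M)\to A(Z_m)\big).$$
Thus $Z_m$ has boundary $M$. By Lemma 5(a) and (2), the map $A(W_m)\to A(Z_m)$ is an isomorphism, and $A(M)$ and $A(M_m)$ have the same image in $A(Z_m)$. Lemma 4(a) now shows that $A(Z_m)$ is finite, and Lemma 4(b) shows that $P_m\neq A(M)$.

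Every subspace of $A(M)\cong\mathbb F_p^e$ is the column space of an $e\times e$ matrix. So there are at most $p^{e^2}$ possibilities for $P_m$. For a proper submodule $P\subset A(M)$, the set
$$I=\{\,i:[\eta_i]\notin P\,\}$$
is nonempty, because the $[\eta_i]$ generate $A(M)$. It therefore suffices to prove that
$$P_m=P_{m'}=P\quad\Longrightarrow\quad\sum_{i\in I}m_i=\sum_{i\in I}m'_i.\tag{4}$$

**Step 2: glue.** Suppose $P_m=P_{m'}=P$, and form the closed 4-manifold
$$X=Z_m\cup_M-Z_{m'}.$$
By (2), the module $A(X)$ is finite, and the kernel of $A(M)\to A(X)$ is $P_m+P_{m'}=P$. So $[\eta_i]$ is nonzero in $A(X)$ exactly when $i\in I$.

**Step 3: pass to a finite cover.** Since $A(X)$ is finite, $t$ acts on it with finite order. Let $n$ be any positive multiple of that order. By (1), $A(X)$ injects into the finite elementary abelian $p$-group
$$G=H_1(X_n;\mathbb F_p).$$
Let $\widehat X\to X_n$ be the $G$-cover given by the natural map $\pi_1(X_n)\to G$. We regard $\widehat X$ as a finite cover of $X$.

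The preimage of $\eta_i$ in $X_n$ consists of $n$ homeomorphic copies of $\eta_i$. Their classes in $G$ are the images of the elements $t^j[\eta_i]$. These classes have order $p$ if $i\in I$, and are zero otherwise. Hence Lemma 5(b) applies, with the same set $I$, to the parts of $\widehat X$ over $C_m$ and over $C_{m'}$. Lemma 4(c) applies to the parts $\widehat W_m$ and $\widehat W_{m'}$ over the two disc exteriors.

**Step 4: compare signatures.** By (S2), (S1) and Lemma 5(b),
$$0=\delta(\widehat X)=-\kappa\sum_{i\in I}(m_i-m'_i)+\delta(\widehat W_m)-\delta(\widehat W_{m'}).$$
By Lemma 4(c),
$$\kappa\,\Big|\sum_{i\in I}(m_i-m_i')\Big|\le\frac{\ell(W_m)+\ell(W_{m'})}{n}.$$
Neither the left side nor the numerator on the right depends on $n$, and $n$ can be arbitrarily large. So the left side is zero. This proves (4), and with it Proposition 3 and Theorems 2 and 1. ∎

## References

[AS] M. F. Atiyah and I. M. Singer, *The index of elliptic operators III*, Ann. of Math. 87 (1968), 546–604.

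[CG1] A. Casson and C. McA. Gordon, *On slice knots in dimension three*, Proc. Sympos. Pure Math. 32, Part 2 (1978), 39–53.

[CG2] A. Casson and C. McA. Gordon, *Cobordism of classical knots*, in À la recherche de la topologie perdue, Progr. Math. 62 (1986), 181–199.

[Ch] J. C. Cha, *A topological approach to Cheeger–Gromov universal bounds for von Neumann $\rho$-invariants*, Comm. Pure Appl. Math. 69 (2016), 1154–1209.

[CFP] J. C. Cha, S. Friedl and M. Powell, *Concordance of links with identical Alexander invariants*, Bull. London Math. Soc. 46 (2014), 629–642.

[CO] J. C. Cha and K. Orr, *$L^2$-signatures, homology localization, and amenable groups*, Comm. Pure Appl. Math. 65 (2012), 790–832.

[ChG] J. Cheeger and M. Gromov, *Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss–Bonnet theorem for open manifolds*, J. Differential Geom. 21 (1985), 1–34.

[CHL] T. Cochran, S. Harvey and C. Leidy, *Knot concordance and higher-order Blanchfield duality*, Geom. Topol. 13 (2009), 1419–1482.

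[CK] T. Cochran and T. Kim, *Higher-order Alexander invariants and filtrations of the knot concordance group*, Trans. Amer. Math. Soc. 360 (2008), 1407–1441.

[COT] T. Cochran, K. Orr and P. Teichner, *Knot concordance, Whitney towers and $L^2$-signatures*, Ann. of Math. 157 (2003), 433–519.

[FQ] M. Freedman and F. Quinn, *Topology of 4-Manifolds*, Princeton University Press, 1990.

[FNOP] S. Friedl, M. Nagel, P. Orson and M. Powell, *The foundations of four-manifold theory in the topological category*, NYJM Monographs 6, 2025.

[K1] T. Kim, *An infinite family of non-concordant knots having the same Seifert form*, Comment. Math. Helv. 80 (2005), 147–155; arXiv:math/0402425.

[K2] T. Kim, *Knots having the same Seifert form and primary decomposition of knot concordance*, arXiv:1708.05962.

[Li] C. Livingston, *Seifert forms and concordance*, Geom. Topol. 6 (2002), 403–408.

[LS] W. Lück and T. Schick, *Approximating $L^2$-signatures by their compact analogues*, Forum Math. 17 (2005), 31–65.

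[Mi] J. Milnor, *Infinite cyclic coverings*, in Conference on the Topology of Manifolds, Prindle, Weber & Schmidt, 1968, 115–133.

[R] D. Rolfsen, *Knots and Links*, Publish or Perish, 1976.

[S] J. A. Schafer, *Topological Pontrjagin classes*, Comment. Math. Helv. 45 (1970), 315–332.
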